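\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\isat}{sat^\ast}

\begin{document}

\title[A Short Proof of the Lower Bound for Induced Poset Saturation]{A Short Proof of the Logarithmic Lower Bound for Induced Poset Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of subsets of $[n]$ is induced-$\PP$-saturated if it is maximal among the families with no induced copy of the poset $\PP$. Ferrara et al.\ (2017) proved that such a family has at least $\lceil \log_2 n\rceil$ members whenever $\PP$ has two or more elements and the unique cover twin property.

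We give a short, self-contained proof, which also shows that the family has more than $\sqrt n$ members. Earlier proofs need a second argument for points that lie in no member of the family. We select one member by a rule that always applies, and toggle one point in it. The proof needs no case distinction, no duality and no auxiliary graph.
\end{abstract}

\maketitle

\section{Introduction}

All posets in this note are finite. An element $T$ of a poset \emph{covers} $S$, or is a \emph{cover} of $S$, if $S<T$ and nothing lies strictly between them. We write $\B_n$ for the Boolean lattice of subsets of $[n]=\{1,\ldots,n\}$, where $n\geq 1$, and we call the elements of $[n]$ \emph{points}. An \emph{induced copy} of a poset $\PP$ in a family $\F\subseteq\B_n$ is a subfamily that is isomorphic to $\PP$ when ordered by inclusion.

Saturation problems ask how small a structure can be if it is maximal subject to avoiding a given pattern. Erd\H{o}s, Hajnal and Moon~\cite{EHM} studied this question for graphs, and Gerbner et al.~\cite{GKLPPP} brought it to the Boolean lattice. The induced version is due to Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan~\cite{FKKMRSS}, whose main theorem is our subject.

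\subsection{Induced Poset Saturation}

A family $\F\subseteq \B_n$ is \emph{induced-$\PP$-saturated} if
\begin{itemize}
\item $\F$ has no induced copy of $\PP$, and
\item $\F\cup\{X\}$ has one for every $X\in\B_n\setminus\F$.
\end{itemize}
The least size of such a family is denoted $\isat(n,\PP)$. This function is bounded for some posets, such as chains. The following condition from~\cite{FKKMRSS} forces it to grow.

\begin{definition}[Unique Cover Twin Property]
A poset has the \emph{UCTP} if, whenever $T$ is the only cover of an element $S$, some element other than $S$ is also covered by $T$. We write $\mathbb{P}$ for the class of posets with the UCTP and two or more elements.
\end{definition}

The class $\mathbb{P}$ includes the diamond, the butterfly, the poset $\mathcal N$, and every antichain with two or more elements.

\begin{thm}[Ferrara et al.~{\cite[Theorem 8]{FKKMRSS}}]\label{thm:log}
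Every $\PP\in\mathbb{P}$ satisfies
\[
\lceil \log_2 n\rceil\leq \isat(n,\PP).
\]
\end{thm}

The original proof shows that any two points are separated by a member of the family, and then appeals to the biclique cover number of $K_n$. Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os~\cite[Section 3.2]{KLMPP} and Ivan and Jaffe~\cite{IJglue} extended the separation argument to larger classes of posets.

A second approach writes each singleton as a difference of two members and counts pairs of members. Martin, Smith and Walker~\cite{MSW} introduced it for the diamond, Ivan~\cite{Ivan} applied it to $\mathcal N$, and Freschi, Piga, Sharifzadeh and Treglown~\cite{FPST} developed it for general posets. The work closest to ours is that of \c{C}i\c{c}eksiz, Falgas-Ravry, Lato and Sharifzadeh~\cite[Section 2.2]{CFLS}, who used this approach to prove an $\Omega(\sqrt n)$ bound for UCTP posets in the hypergrid $[t]^n$. (They state the UCTP in a narrower, one-sided form, but their argument adapts to the definition above.)

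\subsection{Summary of Results}

We prove Theorem~\ref{thm:log} in the following stronger form.

\begin{thm}\label{thm:main}
If $\PP\in\mathbb{P}$ and $m=\isat(n,\PP)$, then
\[
n\leq m(m-1).
\]
In particular, $m>\sqrt n$ and $m\geq\lceil\log_2 n\rceil$.
\end{thm}

The contribution is the proof. A bound of order $\sqrt n$ is known from~\cite{FPST,CFLS}, and Lemma~\ref{lem:diff} below is essentially the case $t=2$ of a lemma in~\cite{CFLS}. We also keep the idea of~\cite{FKKMRSS} of changing an extremal member in one point and comparing the new set with the old one.

In the earlier proofs, that change deletes a point from a minimal member containing it. There may be no such member, and each proof has a second argument for this possibility. In~\cite{FKKMRSS} it is a lemma about the dual poset. In~\cite{KLMPP,IJglue} the target has an element above its UCTP part, and one examines the effect of adding a singleton. In~\cite{CFLS} one adds first a singleton and then the full set. That step needs $\PP$ to have three or more elements, so the two-element antichain requires a further lemma.

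The new step is to choose the member by a condition on its \emph{supersets}. Such a member always exists, and the proof never asks whether it contains the point in question. The second argument and the exceptional poset disappear, and one pair of equivalences gives everything we need to know about a copy of $\PP$.

\section{The Lower Bound on the Induced Saturation Number}

\begin{lem}\label{lem:diff}
Let $\PP\in\mathbb{P}$ and let $\F$ be induced-$\PP$-saturated in $\B_n$. Then for every $i\in[n]$, the singleton $\{i\}$ is a difference of two members of $\F$.
\end{lem}

\begin{proof}
Call a member of $\F$ \emph{high} if all of its proper supersets in $\F$ contain $i$. As $|\PP|\geq 2$, the family $\F$ is nonempty, and its maximal members are high. Let $A$ be a minimal high member. Every member containing $i$ is high, so no proper subset of $A$ in $\F$ contains $i$.

Put $A'=A\mathbin{\triangle}\{i\}$, and suppose that $\{i\}$ is not a difference of two members. Then $A'\notin\F$, and every $B\in\F\setminus\{A\}$ satisfies
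\begin{equation}\label{eq:twin}
B\subseteq A\iff B\subseteq A'
\qquad\text{and}\qquad
B\supseteq A\iff B\supseteq A'.
\end{equation}
The forward implications hold because the members below $A$ avoid $i$ and those above $A$ contain $i$. The backward ones hold because $B\setminus A$, respectively $A\setminus B$, is a subset of $\{i\}$ and hence is empty.

By saturation, $\F\cup\{A'\}$ has an induced copy of $\PP$. This copy uses both $A$ and $A'$, since by~\eqref{eq:twin} deleting either set from $\F\cup\{A'\}$ leaves a poset isomorphic to $\F$. Again by~\eqref{eq:twin}, within the copy the larger of $A$ and $A'$ is the only cover of the smaller, and it covers nothing else. This contradicts the UCTP.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:log} and~\ref{thm:main}]
Take an induced-$\PP$-saturated family of size $m$. Its members have at most $m(m-1)$ nonempty differences, and by Lemma~\ref{lem:diff} these include all $n$ singletons. Hence $n\leq m(m-1)<m^2$. An $m$-set has $2^{m-1}$ subsets of even size, so also $n\leq 2\binom m2\leq 2^m$. Since $m$ is an integer, $m\geq\lceil\log_2 n\rceil$.
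\end{proof}

\section{Future Work}

The final count can be refined. Freschi et al.~\cite[Lemma 2.2]{FPST} proved that if every singleton of $[n]$ is a difference of two members of a family $\F\subseteq\B_n$, then $|\F|\geq\min\{2\sqrt n,\,n/2+1\}$. Lemma~\ref{lem:diff} therefore recovers this bound for all $\PP\in\mathbb{P}$.

As the same authors point out, differences alone cannot give more than $2\sqrt n$. If the points form a square array, then the rows and the complements of the columns make up a family of $2\sqrt n$ sets in which every singleton is a difference.

Keszegh et al.~\cite{KLMPP} conjectured that $\isat(n,\PP)$ is either bounded or at least $n+1$. Ivan and Jaffe showed that it equals $n+1$ for the diamond~\cite{IJdiamond}, and completed the proof that it is bounded or linear for every poset with at most four elements~\cite{IJfour}. To our knowledge, the following case of the linear lower bound is still open.

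\begin{problem}
Is $\isat(n,\PP)=\Omega(n)$ for every $\PP\in\mathbb{P}$?
\end{problem}

\end{document}
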